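\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\lT}{\lambda_{\rm T}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dt}{{\cal D}_{\rm tot}}
\newcommand{\Dc}{{\cal D}_{\rm c}}
\newcommand{\bp}{\bar p}
\newcommand{\eps}{\varepsilon}

\title{Coherence length at transverse condensation in\\ an interacting quasi-two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar Bose gas can become coherent over many thermal wavelengths even when the temperature far exceeds the level spacing of its transverse confinement. This effect was observed by Chomaz \emph{et al.} and attributed to transverse condensation on the basis of ideal-gas theory. Here we derive it from the many-body Hamiltonian, for an infinite plane and any short-range repulsion, including hard spheres. For a dilute gas with many occupied transverse levels, we obtain matching upper and lower bounds on the coherence length, and the equation of state with a vanishing additive error. At threshold the coherence length tends to the transverse oscillator length. Interactions displace this threshold by an explicit amount, which can exceed the width of the crossover by an arbitrarily large factor. The proof covers chemical potentials at which the ideal gas does not exist.
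\end{abstract}

\vskip 1cm

A uniform planar Bose gas has no condensate at non-zero temperature \cite{Hohenberg}. A real planar gas also has transverse states, and Bose statistics can saturate them. Further atoms then enter the lowest transverse state without condensing in the plane. This is the transverse condensation of van Druten and Ketterle \cite{vanDruten}, an instance of the generalized condensation of ideal gases \cite{Beau,Mullin}.

Chomaz \emph{et al.} \cite{Chomaz} showed that this phenomenon governs the in-plane coherence. Their gas was uniform in the $xy$ plane and harmonically confined along $z$ with frequency $\nu_z$. For large $\zeta=\kB T/h\nu_z$, coherence appeared at a total phase-space density $1.4\,(3)\,\zeta$, close to the ideal-gas value $\pi^2\zeta/6$. They estimated, again for the ideal gas, that the coherence length $\ell$ at this point is of the order of the oscillator length $a_z$.

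It is not obvious that this picture survives interactions. A length $\ell\sim a_z$ corresponds to an energy of order $h\nu_z$, and for large $\zeta$ the interaction energy per atom can be much greater. Interacting gases in this geometry have been studied by mean-field theory and quantum Monte Carlo \cite{Hadzibabic,Holzmann}, by classical-field simulations \cite{Keepfer}, and by scaling arguments \cite{Delfino}. The closest rigorous work that we know is that of Seiringer and Ueltschi \cite{SU}, recently sharpened by Nam, Nguyen, Stuhl and Suhov \cite{Nam}. These authors prove exponential decay of correlations in homogeneous gases by comparison with the ideal gas at the same chemical potential $\mu$. That comparison gives only an upper bound on $\ell$, and it gives nothing once $\mu$ exceeds the single-particle ground-state energy. The recent proof of condensation for hard spheres \cite{OpenAI} concerns the three-dimensional gas at low temperature.

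In this paper we determine the coherence length, the correlation function and the equation of state of the interacting gas across transverse condensation. We bound all errors and take the area to infinity first. We then deduce scaling laws for $\ell$ as a function of density. The proof is set up in the methods section and completed in the supplementary material.

\section*{Results}

\noindent\textbf{Model and observables.}
We consider bosons of mass $m$ in the grand-canonical ensemble. They move in the potential $m(2\pi\nu_z)^2z^2/2$, inside a hard-wall square of side $L$ centered at the origin. The pair potential $v\geq0$ is radial, vanishes beyond a distance $R$, and is bounded below by a positive constant near the origin. It may have a hard core. Its scattering length satisfies $a\leq R$, with equality for hard spheres. We set $\lT=h/(2\pi m\kB T)^{1/2}$ and $a_z=\lT(\zeta/2\pi)^{1/2}$.

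The total phase-space density is $\Dt=\langle N\rangle\lT^2/L^2$, and ${\cal D}_0$ is the part of it carried by the oscillator ground state. The correlation function in the plane $z=0$ is $G_1(\bs r)=\langle\hat\psi^\dagger(\bs r)\hat\psi(0)\rangle$. We define $\ell$ by its true decay rate:
\begin{equation}
\frac1\ell=\sup\Big\{\theta\geq0:\ \int G_1(\bs r)\,\E^{\theta r_x}\,\D^2r\ \mbox{ stays bounded as }L\to\infty\Big\}.
\label{eq:defell}
\end{equation}
By reflection symmetry this integral increases with $\theta$. Statements about the limit $L\to\infty$ hold for every accumulation point.

\vskip5mm
\noindent\textbf{Coherence of the interacting gas.}
We measure $\mu$ from the trap bottom and parametrize it by a number $\delta$:
\begin{equation}
\mu=4\,g_{3/2}(1)\,\frac a{\lT}\,\kB T+\Big(\frac12-\delta\Big)h\nu_z ,
\label{eq:mu}
\end{equation}
where $g_{3/2}(1)=\sum_jj^{-3/2}$. The small parameter is
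\begin{equation}
\eps=\frac R{\lT}\sqrt\zeta\,\ln^2\zeta+\frac1\zeta .
\end{equation}
The threshold is
\begin{equation}
\Dc=\zeta\Big(\frac{\pi^2}6+\kappa\frac a{\lT}\Big),\qquad
\kappa=4\sum_{j,k\geq1}\frac1{j^{3/2}}\Big(\frac1k-\frac1{\sqrt{k(j+k)}}\Big)\approx16.4 .
\label{eq:Dc}
\end{equation}

\begin{theorem}
Fix $\delta_{\max}\geq1$. There is a constant $C_0$ such that, whenever $C_0\eps\leq\delta\leq\delta_{\max}$, one has in the limit $L\to\infty$
\begin{align}
\ell&=\frac{a_z}{\sqrt{2\delta}}\,\big[1+O(\eps/\delta)\big],\label{eq:ell}\\
\Dt&=\Dc+\Big(\frac12-\delta\Big)\ln\zeta+\ln\frac{\Gamma(\delta)}{\sqrt{2\pi}}+O(\eps/\delta),\label{eq:eos}\\
{\cal D}_0&=\ln(\zeta/\delta)+O(\eps/\delta),\label{eq:D0}\\
G_1(\bs r)&=G_1^{\rm id}(\bs r)+\frac{O(\eps/\delta)}{\lT^2a_z}\qquad\mbox{uniformly in }\bs r.\label{eq:G1}
\end{align}
Here $\Gamma$ is Euler's function, and $G_1^{\rm id}$ belongs to the ideal gas whose chemical potential lies $\delta\,h\nu_z$ below its ground state. The upper bound on $\ell$ in (\ref{eq:ell}) also holds at all smaller $\mu$. The constant $C_0$ and those implied by $O(\cdot)$ depend only on $\delta_{\max}$.
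\end{theorem}

\noindent\textbf{Scaling laws for the coherence length.}
Combining (\ref{eq:ell}) and (\ref{eq:D0}) gives
\begin{equation}
\ell=\frac{\lT}{\sqrt{4\pi}}\,\E^{{\cal D}_0/2}\,\big[1+O(\eps/\delta)\big].
\end{equation}
The ideal-gas relation on which Ref.~\cite{Chomaz} rests therefore holds for the interacting gas.

Since $\Dt$ increases with $\mu$, we can also invert (\ref{eq:eos}). Consider any sequence of parameters with $\eps\to0$.
\begin{itemize}
\item If $\Dt=\Dc+X\ln\zeta$ with $X<1/2$ fixed, then $\delta\to1/2-X$ and
\begin{equation}
\ell/a_z\to(1-2X)^{-1/2}.
\end{equation}
The crossover thus has width $\ln\zeta$. At threshold $\ell/a_z\to1$, which replaces the rough estimate $1/\sqrt2$ of Ref.~\cite{Chomaz}. The approach to this limit is logarithmically slow.
\item If $\Dt=\Dc+\frac12\ln\zeta+Y$ with $\ln\zeta\ll\E^Y\ll1/\eps$, the growth is exponential:
\begin{equation}
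\ell=(\pi/2)^{1/4}\,a_z\,\E^{Y/2}\,[1+o(1)].
\end{equation}
\item For fixed $\delta$ and fixed $r/a_z>0$, the correlation function has a limit that does not depend on $v$:
\begin{equation}
\lT^2a_z\,G_1(\bs r)\to\int_0^\infty\frac{\D t}t\;
\frac{\exp[-\delta t-r^2/(2a_z^2t)]}{\sqrt{\pi(1-\E^{-2t})}} .
\label{eq:scaling}
\end{equation}
\end{itemize}

\noindent\textbf{Role of interactions.}
The theorem is not restricted to small perturbations of the ideal gas. Take hard spheres with $a=\lT\zeta^{-3/4}$ and let $\zeta\to\infty$, so that $\eps\to0$. The first term of (\ref{eq:mu}) then spans a number of oscillator levels of order $\zeta^{1/4}$. The shift of the threshold is also of order $\zeta^{1/4}$, far more than the width $\ln\zeta$.

At the ideal-gas threshold $\Dt=\pi^2\zeta/6$, the parameter $\delta$ eventually exceeds any given $\delta_{\max}$, and hence $\ell/a_z\to0$. For this gas, coherence on the scale $a_z$ is absent at the ideal-gas threshold and appears only around $\Dc$.

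\section*{Discussion}

We have shown that transverse condensation produces in-plane coherence in a repulsive gas. The coherence length remains finite throughout the range of the theorem. This step is therefore distinct from the Berezinskii--Kosterlitz--Thouless (BKT) transition, even in an infinite plane.

The term $\kappa a/\lT$ is the analogue, for this geometry, of the mean-field shift of Giorgini, Pitaevskii and Stringari \cite{GPS}. A shift of that type was derived by Deuchert and Seiringer \cite{DS} for trapped gases in a mean-field scaling. Equation (\ref{eq:eos}) holds for short-range forces, and it fixes a quantity of order $\zeta$ to within an error that tends to zero.

Some condition like $\delta\gg\eps$ should be necessary. Numerical work \cite{Prokofev,Holzmann} places the BKT transition at a mean-field gap $0.062\,\tilde g\,\kB T$, with $\tilde g=\sqrt{8\pi}\,a/a_z$. In units of $h\nu_z$ this is of order $(a/\lT)\sqrt\zeta$. For hard spheres with $a/\lT\geq\zeta^{-3/2}$, our range of $\delta$ reaches this scale up to a factor $\ln^2\zeta$. For $\zeta\to\infty$ at fixed $a/\lT$, scaling theory predicts a different law, $\ell\propto\zeta^{0.573}$ \cite{Delfino}. Neither of these predictions is proved or used here.

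The theorem is asymptotic and we have not evaluated its constants. It therefore gives no error bar for the experiment of Ref.~\cite{Chomaz}, where a typical point has $\zeta\approx9$ and $a/\lT\approx0.011$, and where the atomic potential is not purely repulsive. Taken at face value, (\ref{eq:Dc}) raises $\Dc/\zeta$ from $1.64$ to $1.82$. The measured $1.4\,(3)$ is below both values, and its uncertainty is larger than their difference. A direct test would be to measure the density at which $\ell=a_z$ while varying $a$. We have not addressed the quench dynamics studied in Ref.~\cite{Chomaz}.

\section*{Methods}

\noindent\textbf{Units and notation.}
We set $\hbar=m=\kB T=1$, so that $\lT=\sqrt{2\pi}$ and $a_z=\sqrt\zeta$. From now on $x,y$ are points of $\mathbb R^3$, and $z$ is the height of $x$. Define
\[
p_t(x)=(2\pi t)^{-3/2}\E^{-x^2/2t},\qquad \bp_k(x)=k^{-3/2}\E^{-|x|/\sqrt k},
\]
with $p_0$ and $\bp_0$ equal to the Dirac mass. We regard these as kernels depending on $x-y$, and products of kernels are operator products. One has $p_k\leq C\bp_k$ and $\bp_s\bp_t\leq C\bp_{s+t}$. For the second bound, take $s\leq t$ and extract the decay rate $(s+t)^{-1/2}$ from both factors; the shorter one keeps a rate $c/\sqrt s$. We also write
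\begin{gather*}
\Lambda=\ln\zeta,\qquad \Lambda_\delta=\ln(2+1/\delta),\qquad K=\lfloor\zeta/(64\,\delta_{\max})\rfloor,\qquad g=4\pi a,\\
\sigma_j=g\,p_j(0),\qquad \mu_0=2\sum_{j\geq1}\sigma_j,\qquad \alpha=(\tfrac12-\delta)/\zeta .
\end{gather*}
Then (\ref{eq:mu}) reads $\mu=\mu_0+\alpha$. The positive constants $C,c$ depend only on $\delta_{\max}$. By choosing $C_0$ large we ensure that $\zeta$ is large, that $R\sqrt\zeta\Lambda^2/\delta$ is small, and that $\Lambda_\delta\leq C\Lambda$.

\vskip5mm
\noindent\textbf{Path representation.}
We use Ginibre's representation of the gas by Brownian loops \cite{Ginibre,SU}. The Wiener measure $\D W^k_{xy}$ on paths of duration $k$ has mass $p_k(x-y)$; an omitted endpoint is integrated over. A path of integer duration $k$ consists of $k$ \emph{legs} of unit duration. Two legs interact through
\[
V(\eta,\xi)=\int_0^1v(\eta(s)-\xi(s))\,\D s,\qquad f(\eta,\xi)=1-\E^{-V(\eta,\xi)}\in[0,1].
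\]
Let $U_0$ equal $z^2/2\zeta^2$ inside the box and $+\infty$ outside. An \emph{environment} is any potential $U(x,\tau)\geq U_0(x)$ of period one in $\tau$. We write $U(\omega)$ for its integral along a path $\omega$. We write $U+\omega$ for the environment obtained by adding the potential created by the legs of $\omega$.

Let $Z_U$ and $\EE_U$ be the partition function and expectation of the loop gas in $U$. In this gas a loop $\Omega$ with $j$ legs has activity $j^{-1}\E^{j\mu-U(\Omega)}\D x\,\D W^j_{xx}$, and every pair of legs carries a factor $\E^{-V}$. The repulsion at short distance and the confinement make $Z_{U_0}$ finite for all $\mu$. For a path with $k$ legs and self-interaction $V(\omega)$, put
\[
w_U(\omega)=\E^{k\mu-U(\omega)-V(\omega)}\,\frac{Z_{U+\omega}}{Z_U},\qquad
G^k_U(x,y)=\int\D W^k_{xy}\,w_U .
\]
The one-body density matrix is $\sum_{k\geq1}G^k_{U_0}$. The definitions give $w_U(\omega)\leq\E^{k\mu-U(\omega)}$ and
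\begin{align}
w_U(\omega\circ\omega')&=w_U(\omega)\,w_{U+\omega}(\omega'),\label{eq:chain}\\
w_U(\eta)&=\E^{\mu-U(\eta)}\;\EE_U\prod_{\xi\in{\rm loops}}[1-f(\eta,\xi)]\quad\mbox{for one leg }\eta,\label{eq:leg}\\
\EE_U\sum_{\xi\in{\rm loops}}F(\xi)&=\sum_{j\geq1}\int\D x\,\D W^j_{xx}(\Omega)\,w_U(\Omega)\,F(\mbox{first leg of }\Omega).\label{eq:loops}
\end{align}
In (\ref{eq:loops}) the choice of a leg cancels the factor $1/j$. Two distinct loops have the joint weight $w_U(\Omega)w_{U+\Omega}(\Omega')$.

\vskip5mm
\noindent\textbf{Comparison with the ideal gas.}
Let $P^k_U(x,y)=\int\D W^k_{xy}\,\E^{k\alpha-U(\omega)}$ be the ideal-gas kernel from which $\mu_0$ has been removed. We write $P^k$ for this kernel in the harmonic trap without walls, so that $P^k_U\leq P^k$. The central estimate is the following.

\begin{proposition}
There is a constant $A\geq1$, depending only on $\delta_{\max}$, such that under the conditions of the theorem
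\begin{equation}
|G^k_U-P^k_U|\leq A\,R\sqrt k\,\Lambda\;\bp_k
\label{eq:prop}
\end{equation}
for all $1\leq k\leq K$, all $L$ and all environments $U$.
\end{proposition}

Uniformity in $U$ is what makes this useful. By (\ref{eq:chain}) the past of a path is an environment for its future, so the estimate can be iterated to any length.

Path weights that contain ratios of partition functions are familiar from spin systems \cite{BFSp}. The marking of colliding legs follows Ref.~\cite{SU}. The continuity argument that closes the proof is modeled on Brydges, Fr\"ohlich and Sokal \cite{BFS}, and weighted $L^2$ estimates are a standard tool for heat kernels \cite{Davies}.

\vskip5mm
\noindent\textbf{Ideal-gas formulas.}
For two points at height $z$ and in-plane distance $r$, Mehler's formula gives
\begin{equation}
P^k=\frac{\E^{k\alpha-r^2/2k}}{2\pi k}\;\frac{\exp[-(z^2/\zeta)\tanh(k/2\zeta)]}{\sqrt{2\pi\zeta\sinh(k/\zeta)}} .
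\label{eq:mehler}
\end{equation}
At $z=0$ the sum over $k$ is $G_1^{\rm id}$. It is a Riemann sum in $t=k/\zeta$, which yields (\ref{eq:scaling}). For general endpoints and $0<t\leq K$, Mehler's formula gives
\begin{equation}
P^t(x,y)\leq C\,p_t(x-y)\,\E^{-ctz^2/\zeta^2}.
\label{eq:mehler2}
\end{equation}

The ideal-gas phase-space density is $-\sum_{j\geq0}\ln(1-\E^{-(j+\delta)/\zeta})$. Its Mellin transform in the variable $1/\zeta$ is $\Gamma(s)\zeta_{\rm R}(s+1)\zeta_{\rm H}(s,\delta)$, in terms of the Riemann and Hurwitz functions. We collect the poles at $s=1$ and $s=0$, using $\zeta_{\rm H}(0,\delta)=\frac12-\delta$ and $\zeta_{\rm H}'(0,\delta)=\ln[\Gamma(\delta)/\sqrt{2\pi}]$, and obtain
\begin{equation}
\Dt^{\rm id}=\frac{\pi^2}6\zeta+\Big(\frac12-\delta\Big)\ln\zeta+\ln\frac{\Gamma(\delta)}{\sqrt{2\pi}}+O(1/\zeta).
\label{eq:ideal}
\end{equation}
The term $j=0$ is ${\cal D}_0^{\rm id}=\ln(\zeta/\delta)+O(1/\zeta)$. Removing it replaces $\delta$ by $\delta+1$, so the error in (\ref{eq:ideal}) is uniform as $\delta\to0$.

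\vskip5mm
\noindent\textbf{Numerical value of $\kappa$.}
By the Euler--Maclaurin formula, the sum over $k$ in (\ref{eq:Dc}) has the expansion $\ln(j/4)+0.577+1.460\,j^{-1/2}-0.104\,j^{-3/2}+0.010\,j^{-5/2}+\dots$. Already for $j=1$ this gives $0.557$, against $0.558$ by direct summation. Summing with the weight $j^{-3/2}$, and using $\zeta_{\rm R}'(3/2)=-3.932$, gives $\kappa/4\approx4.11$.

\newpage
\begin{center}
\textbf{\LARGE Supplementary material:\\ \vskip5mm Proof of the theorem}
\end{center}
\vskip5mm

Section 1 treats the two-body problem. Sections 2--4 prove the proposition. Sections 5 and 6 deduce the theorem from it.

\section{Collisions between legs}

For two legs with given endpoints, put $d=\eta(0)-\xi(0)$ and $d'=\eta(1)-\xi(1)$.

\begin{lemma}\label{lem:hit}
Let $\eta,\xi$ be independent Brownian bridges. Let $h(\eta)$ be the probability, given $\eta$, that $|\eta(s)-\xi(s)|\leq R$ for some $s\in[0,1]$. For small $R$,
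\[
(\EE h^2)^{1/2}\leq CR\Big(\frac1{|d|}+\frac1{|d'|}\Big)\exp\Big[-c(d^2+d'^2)+\frac{(d-d')^2}{20}\Big].
\]
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $s\leq1/2$. Let $X=\eta-\xi$ and $s_i=iR^2$. On $[s_i,s_{i+1}]$ write $X(s)=\frac{1-s}{1-s_i}X(s_i)+Y_i(s)$. Here $Y_i$ is $\frac{s-s_i}{1-s_i}d'$ plus the difference of two centered bridges on $[s_i,1]$, and it is independent of both paths up to time $s_i$. A collision in this interval requires
\[
|X(s_i)|\leq\rho_i:=2R+2\max|Y_i|\leq CR(1+N_i+R|d'|),
\]
where $\EE\,\E^{cN_i^2}\leq C$. Let $h_i(\eta)$ be the probability of this event given $\eta$.

Let $i\geq1$. Given $\eta$ and $Y_i$, the density of $\xi(s_i)$ is at most $Cs_i^{-3/2}$, so the event has conditional probability at most $C\rho_i^3s_i^{-3/2}$. With $m_i=|\EE X(s_i)|$ and any $c_0\leq1/4$, it follows that
\[
\EE h_i^2\leq Cs_i^{-3/2}\,\EE\big[\rho_i^3\,\mathbf 1_{|X(s_i)|\leq\rho_i}\big]
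\leq Cs_i^{-3}\,\EE\big[\rho_i^6\,\E^{-c_0(m_i-\rho_i)_+^2/s_i}\big].
\]
Now use $(m_i-\rho_i)_+^2\geq m_i^2/2-\rho_i^2$, $m_i^2\geq d^2/2-s_i^2(d-d')^2$ and $s_i\geq R^2$. For small $c_0$ we get
\[
(\EE h_i^2)^{1/2}\leq CR^3(s_i+d^2)^{-3/2}\exp[-cd^2+c_0(d-d')^2+CR^2d'^2].
\]
The prefactors sum to at most $CR/|d|$. The term $i=0$ obeys the same bound as this sum, because $\EE h_0^2\leq\EE[(\rho_0^2/d^2)\E^{\rho_0^2-d^2}]$. Finally use $d'^2\leq2d^2+2(d-d')^2$.
\end{proof}

The \emph{two-leg vertex} is ${\cal V}=\int\D W(\eta)\,\D W(\xi)\,f(\eta,\xi)$, with the four endpoints fixed. If $b$ is their diameter, Lemma~\ref{lem:hit} gives
\begin{equation}
{\cal V}\leq CR\,(|d|^{-1}+|d'|^{-1})\,\E^{-cb^2}.
\label{eq:vertex}
\end{equation}
The \emph{three-leg vertex} is the corresponding integral of $f(\eta,\xi)f(\eta,\xi')$. By the Cauchy--Schwarz inequality in $\eta$, it is bounded by a product of two expressions like the right side of (\ref{eq:vertex}).

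\begin{lemma}\label{lem:contact}
Let ${\cal V}_{\rm c}$ be the vertex obtained on replacing $f(\eta,\xi)$ by the contact interaction $g\int_0^1\delta^{(3)}(\eta(s)-\xi(s))\,\D s$. Then
\[
|{\cal V}-{\cal V}_{\rm c}|\leq CR^2(|d|^{-2}+|d'|^{-2})\,\E^{-cb^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is bounded, since the general case follows by monotone convergence. The center of mass contributes the same Gaussian to both vertices. We must compare $J_1(d,d')$ with $g\int_0^1p_{2s}(d)\,p_{2-2s}(d')\,\D s$, where $J_t=\E^{t\nabla^2}-\E^{t(\nabla^2-v)}$. By Lemma~\ref{lem:hit} and scaling,
\begin{equation}
J_t(d,d')\leq CR\,t^{-3/2}(|d|^{-1}+|d'|^{-1})\,\E^{-c(d^2+d'^2)/t}\qquad(R\leq t\leq1).
\label{eq:J}
\end{equation}
In the identity $J_1=J_{1/2}p_1+p_1J_{1/2}-J_{1/2}J_{1/2}$, the last term is thus within the stated error. We show that the first term gives the part $s<1/2$ of the contact integral. The second then gives the rest by symmetry.

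Let $1-\psi$ be the zero-energy scattering solution, and put $\varrho=v(1-\psi)$. Then $\varrho\geq0$, $\int\varrho=g$ and $\psi=\int_0^\infty p_{2s}\varrho\,\D s\leq1$. For $0\leq t\leq1/2$ define
\[
u(t,x)=p_{1+2t}(x-d'),\qquad B(t,x)=\int_0^t(p_{2s}\varrho)(x)\,u(t-s,0)\,\D s .
\]
Differentiation gives $(\partial_t-\nabla^2+v)[J_tu(0,\cdot)-B]=v\,e$, where
\begin{multline*}
e(t,x)=u(t,x)-u(t,0)+u(t,0)\int_t^\infty p_{2s}\varrho\,\D s\\
+\int_0^tp_{2s}\varrho\,[u(t,0)-u(t-s,0)]\,\D s .
\end{multline*}
For $|x|\leq R$, the function $u$ and its first derivatives are at most $C\E^{-cd'^2}$. Also $p_{2s}\varrho\leq CRs^{-3/2}$. Hence $|e|\leq C\E^{-cd'^2}\min(1,R/\sqrt t)$ on the support of $v$.

Let $X$ be the relative motion started at $d$, and let $\tau$ be the time at which it is killed at rate $v$. The Feynman--Kac formula gives
\[
(J_{1/2}p_1)(d,d')-B(\tfrac12,d)=\EE\big[e(\tfrac12-\tau,X_\tau);\ \tau\leq\tfrac12\big].
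\]
By (\ref{eq:J}), the event $\tau\leq\frac12$ has probability at most $CR|d|^{-1}\E^{-cd^2}$. For $R\leq t\leq\frac14$, the event $\frac12-t\leq\tau\leq\frac12$ has probability at most $CRt\,\E^{-cd^2}$. A sum over dyadic $t$ bounds the expectation by $CR^2|d|^{-1}\E^{-c(d^2+d'^2)}$.

It remains to replace $(p_{2s}\varrho)(d)$ by $g\,p_{2s}(d)$ in $B$. This costs at most $CR^2|d|^{-2}\E^{-c(d^2+d'^2)}$. For $|d|\geq2R$ this follows from the mean value theorem. For $|d|<2R$ the two terms obey the bound separately.
\end{proof}

\section{Long paths and collision diagrams}

In sections 2--4 we assume that (\ref{eq:prop}) holds for all $U\geq U_0+s_0$, for some constant $s_0\geq0$. We shall deduce that it then holds with $A/2$ in place of $A$. This class of environments is stable under $U\mapsto U+\omega$.

Put $\eps_1=AR\sqrt K\Lambda$. We choose $C_0$ after $A$, so $\eps_1/\delta$ is as small as we wish, and the constants below do not depend on $A$, $s_0$ or $L$. The assumption gives
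\[
G^k_U\leq C\bp_k\quad(k\leq K),\qquad G^K_U\leq M:=P^K+\eps_1\bp_K .
\]

\begin{lemma}\label{lem:long}
Let $q=\E^{-K\delta/2\zeta}$. For $n\geq1$, $M^n(x,y)\leq CK^{-3/2}q^n/(n+1)$. The same bound holds for $n\geq0$ if one factor $\bp_{2K}$ is inserted anywhere in the product.
\end{lemma}

\begin{proof}
The claim is clear for a single factor. Otherwise take the Fourier transform in the plane, with wave vector $\bs k$. Then $M$ becomes an operator on $L^2(\D z)$ with norm at most $\E^{-K\delta/\zeta-K\bs k^2/2}+C\eps_1\leq q\,\E^{-\min(K\bs k^2,1)/2}$. The kernel $\bp_{2K}$ becomes an operator with norm at most $C$. We use these norms for the inner factors.

For the two outer factors we use the $L^2(\D z)$ norm of a row. Its square is at most $CK^{-1/2}$. By Plancherel's theorem, the integral of this square over $\bs k$ is at most $CK^{-3/2}$. The first bound handles $K\bs k^2\leq1$ and gives $CK^{-3/2}q^n/(n+1)$. The second handles $K\bs k^2>1$ and gives $CK^{-3/2}q^n\E^{-n/2}$.
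\end{proof}

Cut a path into blocks, apply (\ref{eq:chain}), and integrate the blocks from last to first. This gives $G_U^{i+nK}\leq C\bp_iM^n$ for $0\leq i\leq K$. Therefore
\begin{equation}
\sum_{j\geq K}\ \sup_{U,x,y}G_U^j(x,y)\leq C\Lambda_\delta/\sqrt\zeta .
\label{eq:tail}
\end{equation}

A \emph{diagram} is an integral over an open path with $k\leq K$ legs from $x$ to $y$, and over at most two loops. Up to four legs are marked and grouped into vertices. We sum over the positions of the marked legs and over the lengths of the loops. The unmarked stretches are called \emph{lines}. Each line has either the weight $w$ or the ideal-gas weight. A line is \emph{closed} if it returns to the vertex that it left.

\begin{lemma}\label{lem:diag}
Diagrams obey the following bounds.
\begin{itemize}
\item[(a)] One two-leg vertex: $CRk\,\bp_k$. More precisely, suppose that the closed line is bounded by $\beta_j$ when it has $j\geq1$ legs, and by $\beta_0$ times the Dirac mass when it has none. Then the bound is $CRk\,(\sum_j\beta_j+k\max_{k/4\leq j\leq k}\beta_j)\,\bp_k$.
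\item[(b)] One three-leg vertex: $CR^2k\,\bp_k$.
\item[(c)] Two two-leg vertices joined by three lines, each with at most $K$ legs: $CR^2k\Lambda\,\bp_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrate from last to first as above. The weight of each marked leg is at most $\E^\mu\leq C$. A line with $n\leq K$ legs is at most $C\bp_n$, and longer closed lines are controlled by (\ref{eq:tail}).

We first shrink each vertex to a point. There are at most two singular factors $1/|d|$, and their product is bounded by the sum of their squares. Each $d$ is the difference of two distinct starting points or of two distinct end points, of which at most one is fixed. The singularity is therefore integrable, even when a line has no legs. Since $\bp_n(x+x')\leq\E^{|x'|}\bp_n(x)$, the factor $\E^{-cb^2}$ lets us move all the line ends at a vertex to one point. This point carries a factor $CR$ for two legs and $CR^2$ for three. A line with no legs becomes a Gaussian of width of order one.

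The claims are now clear for bounded $k$. Otherwise, extract $\E^{-|x-y|/\sqrt k}$ from the lines of the open path. Bound the longest of them by $Ck^{-3/2}$; its length is determined by the others. These two factors make up $\bp_k(x-y)$. Every other line with $1\leq n\leq K$ legs keeps a bound $\tilde p_n(x)=Cn^{-3/2}\E^{-c|x|/\sqrt n}$. We sum freely over their lengths, using
\[
\sum_{n\leq k}\int\tilde p_n\leq Ck,\qquad \sum_{n\leq K}\tilde p_n(x)\leq\frac{C\,\E^{-c|x|/\sqrt K}}{1+|x|}.
\]

Suppose that the longest line is one of the two outer lines. The other outer line then gives $Ck$. The closed lines give $\sum\beta_j$ in (a) and $C$ in (b). In (c) the three inner lines give $C\int(1+|x|)^{-3}\E^{-c|x|/\sqrt K}\D x\leq C\Lambda$.

Suppose instead that the longest line is an inner one, and let $s,t\leq k$ be the outer lengths. In (a) and (b) the outer lines give $C\sum_{s,t}(1+s+t)^{-3/2}\leq C\sqrt k$. In (c) they are convolved with $C(1+|x|)^{-2}$, which comes from the two remaining inner lines. This gives $C\sum_{s,t}(1+s+t)^{-1}\leq Ck$.
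\end{proof}

\section{Expansion around the ideal gas}

Fix $U$, $k\leq K$ and $y$. For real $\tau\leq k$, let $\varphi(\tau,x)$ be the Wiener integral of $\E^{-U}$ over paths that run from $x$ at time $\tau$ to $y$ at time $k$. We telescope
\[
G_U^k-P_U^k=\sum_{t=0}^{k-1}\big(G_U^{t+1}-G_U^tP_U^1\big)P_U^{k-t-1}.
\]
By (\ref{eq:chain}) and (\ref{eq:leg}), the term $t$ equals
\[
\E^{\alpha(k-t)}\!\int\D W^{t+1}_x(\omega\circ\eta)\,w_U(\omega)\,\E^{-U(\eta)}
\Big[\E^{\mu_0}\EE_{U+\omega}\prod_\xi(1-f(\eta,\xi))-1\Big]\varphi(t+1,\eta(1)).
\]
Here $\omega$ has $t$ legs, and $\xi$ runs over the legs of $\omega$ and of the loops. Put $N_1=\EE_{U+\omega}\sum_\xi f(\eta,\xi)$ and $N_2=\EE_{U+\omega}\sum_{\xi\neq\xi'}f(\eta,\xi)f(\eta,\xi')$. By the Bonferroni inequalities, the bracket is
\[
\mu_0-N_1+O(R^2+RN_1+N_2).
\]
By Lemma~\ref{lem:diag}(a,b), the error contributes at most $CR^2k\,\bp_k$.

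The term $N_1$ has two parts. In the \emph{direct} part, (\ref{eq:loops}) makes $\xi$ the first leg of a loop $\Omega$ with $j$ legs. In the \emph{exchange} part, $\xi$ belongs to the open path. We then call $\Omega$ the $j$ legs that begin with $\xi$ and end where $\eta$ starts, and we rename as $\omega$ and $t$ the earlier part and its length. In both cases the weight is $w_U(\omega)w_{U+\omega}(\Omega)$.

Loops with $j>K$ contribute at most $CRk\Lambda_\delta\zeta^{-1/2}\bp_k$, by (\ref{eq:tail}) and Lemma~\ref{lem:diag}(a). For $j\leq K$, integrating the last $j-1$ legs of $\Omega$ gives $w_{U+\omega}(\xi)\,G^{j-1}_{U+\omega+\xi}$. We make four replacements.
\begin{enumerate}
\item Replace $G^{j-1}_{U+\omega+\xi}$ by $P^{j-1}_{U+\omega+\xi}$. By the assumption, Lemma~\ref{lem:diag}(a) applies with $\beta_j=AR\Lambda/j$ for $1\leq j\leq K$. The cost is $CAR^2k\Lambda^2\bp_k$.
\item Replace $P^{j-1}_{U+\omega+\xi}$ by $P_U^{j-1}$, using $1-\prod(1-f)\leq\sum f$. A collision of this line with $\xi$ gives a diagram of type (b). A collision with $\omega$ gives one of type (c). The cost is $CR^2k\Lambda\,\bp_k$.
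\item Replace $w_{U+\omega}(\xi)$ by $\E^{\alpha-U(\xi)}$. By (\ref{eq:leg}) the difference is at most $CR+C\,\EE_{U+\omega}\sum_{\xi'}f(\xi,\xi')$, where $\xi'$ runs over $\omega$ and the loops. This gives diagrams of types (a) and (b), and the cost is $CR^2k\,\bp_k$.
\item In the direct part, replace $\E^{j\alpha}=1+O(j/\zeta)$ by $1$. By Lemma~\ref{lem:diag}(a) the cost is $CRk\zeta^{-1/2}\bp_k$.
\end{enumerate}
We arrive at
\begin{equation}
G_U^k-P_U^k=\sum_{t=0}^{k-1}\E^{\alpha(k-t)}\,G^t_U\Psi_t+O\Big(AR^2\Lambda^2+\frac{R\Lambda_\delta}{\sqrt\zeta}\Big)\,k\,\bp_k ,
\label{eq:expansion}
\end{equation}
where
\begin{align*}
\Psi_t(x)&=\mu_0\,\varphi(t,x)-\sum_{j\leq K}H_{j,t}(x)-\sum_{j<k-t}X_{j,t}(x),\\
H_{j,t}(x)&=\int\D W^1_x(\eta)\int\D x'\,\D W^j_{x'x'}(\Omega)\,f(\eta,\xi)\,\E^{-U(\eta)-U(\Omega)}\varphi(t+1,\eta(1)),\\
X_{j,t}(x)&=\int\D W^{j+1}_x(\Omega\circ\eta)\,f(\eta,\xi)\,\E^{-U(\eta)-U(\Omega)}\varphi(t+j+1,\eta(1)).
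\end{align*}

\section{Cancellation of the mean field}

The three parts of $\Psi_t$, bounded separately, contribute $CRk\,\bp_k$ to (\ref{eq:expansion}). This is not small. The next lemma shows that they nearly cancel in every environment. The reason is that $U$ can deplete the gas only where it also suppresses the open path.

\begin{lemma}\label{lem:cancel}
For every environment, $\sum_{t<k}(\bp_t|\Psi_t|)(x)\leq CR\sqrt k\,\Lambda\,\bp_k(x-y)$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the measure on $(\eta,\Omega)$ that appears in $H_{j,t}$ or in $X_{j,t}$, including $f$ but not $\E^{-U}\varphi$. It is translation invariant. For the contact vertex, the semigroup property shows that its mass is exactly $\sigma_j$ in both cases. By Lemma~\ref{lem:contact}, its true mass is $\sigma_j+O(R^2j^{-3/2})$. By (\ref{eq:vertex}), the density of $\eta(1)$ under $\Pi_j$ is at most $CRj^{-3/2}\E^{-c(\eta(1)-x)^2}$. Since $\mu_0=2\sum\sigma_j$, we pair each $H_{j,t}$ and each $X_{j,t}$ with a term $\sigma_j\varphi(t,\cdot)$.

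\emph{Times near the ends.} Let $n_0$ be an integer fixed below, and let $n_1=2n_0+2$. Consider the pairs $(j,t)$ with $\min(t,k-t)<n_1j$. They include all the terms $\sigma_j\varphi$ that have no partner. For each $j$ there are at most $C\min(j,k)$ such times, and we use no cancellation. The terms $\sigma_j\varphi$ and $H_{j,t}$ give $CR\sum_jj^{-3/2}\min(j,k)\,\bp_k$. The terms $X_{j,t}$ give $CR\sum_{j<k}j^{-3/2}\min(j,k-j)\,\bp_{k-j}$. Both are at most $CR\sqrt k\,\bp_k$.

For the other pairs, replacing $\sigma_j$ by the mass of $\Pi_j$ costs $CR^2k\,\bp_k$ in total. It remains to control
\[
\Phi_{j,t}(x)=\int\D\Pi_j\,\big|\varphi(t,x)-\E^{-U(\eta)-U(\Omega)}\varphi(t',\eta(1))\big|,
\]
where $t'=t+1$ in the direct case and $t'=t+j+1$ in the exchange case.

\emph{A dissipation identity.} Consider a piece of path $\pi$ on a real time interval $[\tau,\tau']$. Let $\phi$ and $\phi'$ be the values of $\varphi$ at its start and end, and let $e=\E^{-U(\pi)}$. Put $\Delta(\pi)=(\phi^2+\phi'^2-2e\phi\phi')^{1/2}$. Then
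\[
\Delta\geq|\phi-\phi'|,\qquad\Delta\geq|\phi-e\phi'|,\qquad\Delta\geq(1-e)\phi .
\]
For Brownian motion started at $x$, the mean of $e\phi'$ is $\phi$. Hence the mean of $\Delta^2$ is
\begin{equation}
\Theta_{\tau,\tau'}(x)=\big(p_{\tau'-\tau}\,\varphi(\tau',\cdot)^2\big)(x)-\varphi(\tau,x)^2 .
\label{eq:diss}
\end{equation}

In the exchange case, the integrand of $\Phi_{j,t}$ is at most the sum of $\Delta$ over the two halves of $\Omega\circ\eta$. In the direct case, we use the periodicity of $U$ to place $\Omega$ on $[t+n_0,t+n_0+j]$, and we call its halves $\Omega_1$ and $\Omega_2$. The integrand is at most $\Delta(\eta)+(1-\E^{-U(\Omega)})\varphi(t,x)$, and hence at most
\[
\Delta(\eta)+2\Delta(\Omega_1)+\Delta(\Omega_2)+|\varphi(t,x)-\varphi(t+n_0,\Omega(0))| .
\]
The last term is at most $\Delta$ of an auxiliary Brownian bridge from $x$ to $\Omega(0)$ on $[t,t+n_0]$.

\emph{Distribution of the pieces.} For each of these pieces, let $\chi$ be the displacement of its starting point from $x$. We claim that under $\E^{C|\chi|/\sqrt j}\,\D\Pi_j$ its increments have a density with respect to Wiener measure, with $L^2$ norm at most $CRj^{-3/2}$.
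\begin{itemize}
\item For $\eta$ in the direct case, and for either half in the exchange case, integrate out the other colliding leg by Lemma~\ref{lem:hit}. If $j\geq2$, the remaining free stretch gives a heat kernel of at most $Cj^{-3/2}$. If $j=1$, use that $1/|d|$ is locally square integrable.
\item For $\Omega_1$ and $\Omega_2$, integrate out $\eta$ and the relative position of the loop. The shape of $\Omega$ then has the law of a Brownian bridge, multiplied by $p_j(0)$ and by a function with $L^2$ norm at most $CR$. Either half of that bridge has density $2^{3/2}\E^{-u^2/j}$ with respect to Wiener measure, where $u$ is its displacement.
\item For the auxiliary bridge, (\ref{eq:vertex}) bounds the density of $u=\Omega(0)-x$ by $CRj^{-3/2}|u|^{-1}\E^{-cu^2}$. Its ratio to $p_{n_0}(u)$ has the required $L^2$ norm once the constant $n_0$ is large enough.
\end{itemize}
In each case $|\chi|$ is at most $|d|$ plus the length of one increment of the piece. The Gaussian tails therefore absorb the factor $\E^{C|\chi|/\sqrt j}$, and the claim follows.

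Now let $Q>0$ be a weight with $|\nabla\ln Q|\leq C/\sqrt j$. Apply Minkowski's inequality to the integral over $\Pi_j$, and translate $x$ by $\chi$. Then apply the Cauchy--Schwarz inequality in the increments. The claim gives
\begin{equation}
\int Q\,\Phi_{j,t}^2\leq CR^2j^{-3}\sum_{\rm pieces}\int Q\,\Theta_{\tau,\tau'} .
\label{eq:Phi}
\end{equation}

\emph{Sum over times.} On each side of $k/2$, group the times $t$ into blocks on which $S\leq\min(t,k-t)<2S$, with $S=2^in_1j$ and $i\geq0$. Let $t_-$ and $t_+$ be the first and last times of a block. Choose
\[
Q(x')=\bp_{t_+}(x-x')/\bp_{k-t_+}(x'-y),\qquad Q_\tau=p_{\tau-t_-}Q .
\]
Then $|\nabla\ln Q|\leq2/\sqrt S$, so $Q_\tau/Q$ is bounded above and below at all the times involved. At these times $k-\tau$ is comparable to $k-t_+$, so that $\varphi(\tau,x')\leq C\bp_{k-t_+}(x'-y)$. It follows that
\[
{\cal E}(\tau):=\int Q_\tau\,\varphi(\tau,\cdot)^2\leq C\bp_k(x-y).
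\]
By (\ref{eq:diss}), $\int Q_\tau\Theta_{\tau,\tau'}={\cal E}(\tau')-{\cal E}(\tau)\geq0$. As $t$ runs through the block, each instant is covered by at most $Cj$ intervals $[\tau,\tau']$. Thus (\ref{eq:Phi}) gives $\sum_t\int Q\Phi_{j,t}^2\leq CR^2j^{-2}\bp_k$, and
\[
\sum_{t\in{\rm block}}\bp_t\Phi_{j,t}\leq C\Big(\sum_t\int\frac{\bp_{t_+}(x-x')^2}{Q(x')}\D x'\Big)^{1/2}\Big(\sum_t\int Q\Phi_{j,t}^2\Big)^{1/2}\leq\frac{CR\sqrt S}j\,\bp_k .
\]
Summing over the blocks and over $j\leq k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the proposition]
Let $A(s_0)$ be the best constant in (\ref{eq:prop}) for $U\geq U_0+s_0$. If $A(s_0)\leq A$, then (\ref{eq:expansion}) and Lemma~\ref{lem:cancel} give $A(s_0)\leq C_1(1+\eps_1)\leq2C_1$, with $C_1\geq1$ independent of $A$. We choose $A=4C_1$. Then $A(s_0)$ never lies in $(A/2,A]$.

The bound $w_U\leq\E^{k(\mu-s_0)}$ shows that $A(s_0)\to0$ as $s_0\to\infty$. At fixed $L$ the function $A(s_0)$ is continuous. Indeed $Z_U\geq1$, so the mean number of legs in any environment is at most $\partial_\mu Z_{U_0}<\infty$. Hence $|\partial_{s_0}w_{U+s_0}|\leq(k+2\partial_\mu Z_{U_0})\E^{k\mu}$, uniformly in $U$. It follows that $A(0)\leq A/2$.
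\end{proof}

All the estimates of sections 2--4 now hold for every environment. Moreover $\eps_1\leq C\eps/\Lambda$.

\section{Correlation function and coherence length}

We now write $G^k$ and $P_0^k$ for the kernels in the environment $U_0$. Fix $1\leq i\leq K$, put $F_n=G^{i+nK}$, and let $F_{-1}$ be the identity. Cut the path into a first block of $i$ legs and $n\geq1$ blocks of $K$ legs. Apply the proposition to the last block, in the environment $U_0+\omega$ created by the earlier ones. Then remove $\omega$ from the ideal-gas kernel, using $1-\prod(1-f)\leq\sum f$. We claim that this gives
\begin{equation}
|F_n-F_{n-1}P_0^K|\leq\eps_1F_{n-1}\bp_K+CR\sqrt K\sum_{m=0}^{n-1}\frac{q^m}{m+1}\,F_{n-2-m}\,\bp_{2K}.
\label{eq:renewal}
\end{equation}

The term $m$ counts collisions between a leg $\xi$ of $\omega$ and a leg $\eta$ of the last block, with $m$ full blocks in between. Let $l_1,l_2$ be the numbers of legs before and after $\xi$ in its block, and define $l_3,l_4$ likewise for $\eta$. After shrinking the vertex, the outer lines give $CR\,\bp_{1+l_1+l_4}$, and
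\[
\sum_{l_1,l_4<K}\bp_{1+l_1+l_4}\leq CK^2\,\bp_{2K}.
\]
If $m\geq1$ or $l_3\geq K/3$, the closed line is at most $CK^{-3/2}q^m/(m+1)$, and the claimed bound follows. Otherwise $m=0$ and $l_4\geq K/3$. The outer lines are then at most $CR\,\bp_{2K}$, and the closed line gives $C\sum_{l_2,l_3}(1+l_2+l_3)^{-3/2}\leq C\sqrt K$. This proves (\ref{eq:renewal}).

\emph{Correlation function.} Multiply (\ref{eq:renewal}) at step $n'$ by $P_0^{(n-n')K}$ and sum over $1\leq n'\leq n$. Use (\ref{eq:prop}) for $F_0$, and apply Lemma~\ref{lem:long}. A given $m$ occurs for $n-m$ values of $n'$, and each time the product of kernels is at most $CK^{-3/2}q^{n-m}/(n-m)$. Hence
\[
|F_n-P_0^{i+nK}|\leq CK^{-3/2}q^n\big[\eps_1+R\sqrt K\ln(n+2)\big].
\]
Summing over $n$ and $i$ gives
\begin{equation}
\sum_{k>K}|G^k-P_0^k|\leq\frac{C\eps_1}{\delta\sqrt\zeta}.
\label{eq:longdiff}
\end{equation}
By (\ref{eq:prop}), the terms $k\leq K$ sum to at most $CR\Lambda^2\leq C\eps/\sqrt\zeta$. Since $P_0^k$ increases to $P^k$ as $L\to\infty$, this proves (\ref{eq:G1}).

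For ${\cal D}_0$ we integrate the same bounds against $\chi_0(z)\chi_0(z')$, where $\chi_0$ is the normalized oscillator ground state. Since $\int\bp_k\,\D z\leq C/k$, the terms $k\leq K$ give $C\eps_1$. Since $(\int\chi_0)^2\leq C\sqrt\zeta$, the others give $C\eps_1/\delta$. This proves (\ref{eq:D0}).

\emph{Upper bound on $\ell$.} Integrate the kernels over the plane against $\E^{\theta r_x}$, with $\theta\sqrt{2K}\leq1/2$. Then $P^K$ becomes an operator ${\cal T}$ on $L^2(\D z)$. Its eigenvalues are $\exp[K\theta^2/2-K(\delta+j)/\zeta]$ for $j\geq0$, and its top eigenvector is $\chi_0$. The transforms of $P^K$, $\bp_K$ and $\bp_{2K}$ have norm at most $C$ on $L^2$, and at most $CK^{-1/4}$ from $L^2$ to $L^\infty$.

If $\theta^2\leq2(\delta-C\eps_1)/\zeta$, the transform of $M$ has norm less than one. The bound $G^{i+nK}\leq C\bp_iM^n$ then shows that the integral in (\ref{eq:defell}) is bounded uniformly in $L$. The same bound holds at any smaller $\mu$, because lowering $\mu$ amounts to adding a positive constant to $U_0$.

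\emph{Lower bound on $\ell$.} Take $i=K$, and let $u_n(z)$ be the transform of $F_n(0,\cdot)$. Write $u_n=b_n\chi_0+u_n^\perp$. Fix a number of steps and take $L$ large, so that by dominated convergence the walls have a negligible effect on those steps. By (\ref{eq:prop}), $b_0\geq cK^{-1/4}$ and $\|u_0^\perp\|\leq C_2b_0$ for some $C_2\geq1$. By (\ref{eq:renewal}),
\[
\|u_n-{\cal T}u_{n-1}\|+K^{1/4}|(u_n-{\cal T}u_{n-1})(0)|\leq C\eps_1\max_{n'<n}\|u_{n'}\| .
\]
Suppose that $b_{n'}$ is non-decreasing and $\|u_{n'}^\perp\|\leq C_2b_{n'}$ for $n'<n$. The right side is then at most $C_3\eps_1b_{n-1}$. Choose $\theta$ so that the top eigenvalue of ${\cal T}$ is $1+C_3\eps_1$. The other eigenvalues are at most $1-c$, so
\[
b_n\geq b_{n-1},\qquad\frac{\|u_n^\perp\|}{b_n}\leq(1-c)\frac{\|u_{n-1}^\perp\|}{b_{n-1}}+C_3\eps_1 .
\]
The hypothesis thus propagates. After a number of steps independent of $L$, we have $\|u_n^\perp\|\leq C\eps_1b_n$, and so
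\[
u_{n+1}(0)\geq b_n\,[\chi_0(0)-C\eps_1K^{-1/4}]\geq cK^{-1/2}.
\]
The integral in (\ref{eq:defell}) is at least $\sum_nu_n(0)$, and the number of steps was arbitrary. The integral therefore diverges as $L\to\infty$. Since $\theta^2=2[\delta+O(\eps_1)]/\zeta$, this completes the proof of (\ref{eq:ell}).

\section{Total phase-space density}

We must evaluate $\lT^2\sum_k\int\D z\,(G^k-P_0^k)(x,x)$, averaged over the box. Our error bounds are uniform in $x$ and $L$. The explicit terms involve only ideal-gas paths, so the walls drop out of them as $L\to\infty$ by dominated convergence.

\emph{Large heights.} Put $z_k=B\zeta\Lambda/\sqrt{\min(k,K)}$, with $B$ a large constant. We show that the region $|z|\geq z_k$ contributes $O(1/\zeta)$ in total. We claim that for $k\leq K$ both $G^k(x,x)$ and $\int G^k(x,y)\,\D y$ are at most $C\zeta^{-10}$ in this region, and at most $C\E^{-cz^2/\zeta^2}$ when $|z|\geq\zeta^2$. If $|z|\geq\zeta^2$ or $k\leq\sqrt\zeta$, this follows from $G^k\leq\E^{k\mu_0}P^k$ and (\ref{eq:mehler2}).

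Otherwise let $n=\lfloor k/\Lambda^2\rfloor$ and $m_i=\int G^{in}(x,y)\,\D y$. By (\ref{eq:prop}) and (\ref{eq:mehler2}), a block of $n$ legs that starts at a distance of at least $z_k/2$ from the plane $z=0$ has total weight at most $C\E^{-cB^2}+C\eps_1\leq1/2$. To come closer to that plane, the path must travel at least $B\Lambda\sqrt k/2$. Since $G^{in}\leq C\bp_{in}$, we get $m_{i+1}\leq m_i/2+C\zeta^{-B/4}$. Iterating $\lfloor\Lambda^2/2\rfloor$ times, and bounding the rest of the path by $C\bp$, proves the claim.

For $k>K$ we use $G^k(x,x)\leq\int G^K(x,y)\,\D y\,\sup G_U^{k-K}$ and (\ref{eq:tail}). The same estimates hold for $P^k$.

\emph{Reduction to first order.} In the region $|z|\leq z_k$, (\ref{eq:longdiff}) shows that the terms $k>K$ contribute at most $C\Lambda\eps_1/\delta\leq C\eps/\delta$. For $k\leq K$ we use (\ref{eq:expansion}) and replace $G^t$ by $P_0^t$. By (\ref{eq:prop}) and Lemma~\ref{lem:cancel}, this costs $CR^2\Lambda^2k\,\bp_k$.

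Next we replace $f$ by the contact interaction. Let $W(x)=z^2/2\zeta^2$. For any leg and any point $x'$,
\[
|\E^{-W(\eta)}-\E^{-W(x')}|\leq\max_s|\eta(s)-x'|/\zeta .
\]
We may therefore freeze the trap on the two colliding legs at one of their endpoints. By Lemma~\ref{lem:hit} and the Cauchy--Schwarz inequality, this changes the vertex by at most $C/\zeta$ times a bound of the form (\ref{eq:vertex}). The same holds for the contact vertex, by Gaussian integration. Lemmas~\ref{lem:contact} and~\ref{lem:diag}(a) then bound the cost of the replacement by $C(R^2+R/\zeta)k\,\bp_k$.

Altogether, the errors for $k\leq K$ amount to
\[
C\sum_{k\leq K}z_k\,k^{-1/2}\Big(R^2\Lambda^2+\frac{R\Lambda_\delta}{\sqrt\zeta}\Big)\leq C(\eps^2+\eps\Lambda_\delta)\leq C\eps/\delta .
\]

\emph{The first-order term.} What remains consists of products of Mehler kernels. One of them, on the open path, has duration at least $k/3$. If $|z|\geq z_k$, then either the contact point is at a distance of at least $|z|/2$ from $x$, or (\ref{eq:mehler2}) suppresses that kernel by $\E^{-ckz^2/\zeta^2}$. We can thus restore the integral over all $z$ with an error $O(1/\zeta)$.

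Put $n_k(z)=P^k(x,x)$. By the semigroup property, the integrated term of order $k$ is
\[
\int\D z\,\Big[k\,n_k\Big(\mu_0-g\sum_{j\leq K}\E^{-j\alpha}n_j\Big)-g\sum_{j<k}(k-j)\,n_{k-j}\,n_j\Big].
\]
Summing over $k\leq K$ and relabeling the last term gives
\begin{equation}
\sum_{k\leq K}k\int\D z\;n_k\Big[\mu_0-g\sum_{j\leq K}\E^{-j\alpha}n_j-g\sum_{j\leq K-k}n_j\Big].
\label{eq:first}
\end{equation}
By (\ref{eq:mehler}), $n_k=p_k(0)[\E^{-kW}+O(k/\zeta)\,\E^{-kW/2}]$ for $k\leq K$. The bracket in (\ref{eq:first}) is therefore
\[
2\sum_{j\geq1}\sigma_j(1-\E^{-jW})+O\big(R/\sqrt{K-k+1}\big).
\]
Since $k\int n_k\,\D z\leq C\zeta/k$, the error term contributes $O(R\sqrt\zeta\Lambda)$. The main term of the bracket is at most $CR\sqrt W$. Hence replacing $n_k$ by $p_k(0)\E^{-kW}$, and extending the sum to all $k$, costs $O(R\sqrt\zeta)$.

Finally we use $\int\E^{-kW}\D z=\zeta\lT/\sqrt k$, $p_k(0)=\lT^{-3}k^{-3/2}$ and $2g=4a\lT^2$. This yields
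\[
\Dt-\Dt^{\rm id}=\frac{4a\zeta}{\lT}\sum_{j,k\geq1}\frac1{j^{3/2}k^{1/2}}\Big(\frac1{\sqrt k}-\frac1{\sqrt{j+k}}\Big)+O(\eps/\delta).
\]
Together with (\ref{eq:ideal}) this is (\ref{eq:eos}), and the theorem is proved. \qed

\end{document}
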